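\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Higher order smoothness and the Enflo--Pisier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Enflo--Pisier theorem, a Banach space whose norm has a uniformly continuous derivative can be renormed so that the derivative is H\"older. We show that this fails for the $k$-th derivative for every $k\ge2$. In fact, every concave modulus of continuity is the optimal one for some superreflexive space with an unconditional basis. On the other hand, the martingale part of the theorem holds in every order: uniform smoothness of order $k$ implies a Rosenthal type inequality with an exponent $p>k$, and this inequality characterizes a one-sided form of smoothness. As a consequence, uniform smoothness of order $k$ improves to $C^\infty$-smoothness in spaces of cotype $q$ for all $q>k$, while for any fixed $q>k$ it need not improve at all.
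\end{abstract}

\maketitle

\section{Introduction}

A basic task of renorming theory is to determine how smooth an equivalent norm, or a bump function, on a given Banach space can be. The subject started with Kurzweil \cite{kurzweil} and Bonic and Frampton \cite{bf}, and it is surveyed in \cite{dgz} and \cite{hj}. For separable spaces the question is purely isomorphic in a strong sense. H\'ajek and Talponen \cite{ht}, completing \cite{dfh}, proved that if one equivalent norm is $C^k$-smooth, then the $C^k$-smooth norms are dense. What remains is to understand which degrees of smoothness a space can have.

The two ends of the scale are governed by self-improvement theorems. By the results of Enflo \cite{enflo} and Pisier \cite{pisier}, a norm with a uniformly continuous first derivative can be replaced by one with a H\"older derivative. Pisier's proof first derives a martingale inequality with an exponent $p>1$, and then turns the inequality into a norm. At the other end, Deville \cite{deville} showed that a $C^\infty$-smooth space not containing $c_0$ has a separating polynomial. In between, the best smoothness is known for concrete spaces such as $L_p$ and $L_p(L_q)$, see \cite{bf}, \cite{dgj}, and there it is of power type. This suggests the question whether uniform continuity of the $k$-th derivative can always be improved to H\"older continuity.

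In this note we answer the question for all $k$. The two steps of Pisier's proof behave differently. The first one extends to every order (Theorem \ref{t:martingale}). Uniform smoothness of order $k$ implies a Rosenthal type inequality with an exponent $p>k$, in which the conditional moments of orders $1,\dots,k$ appear. The inequality is equivalent to the existence of a function with \emph{upper} Taylor estimates of power type. The second step fails for every $k\ge2$, and it fails in the strongest way: every modulus of continuity is the optimal modulus of the $k$-th derivative in some space (Theorem \ref{t:main}). The borderline is given by cotype. If the space has cotype $q$ for all $q>k$, then uniform smoothness of order $k$ already produces a separating polynomial (Corollary \ref{c:critical}). If only one $q>k$ is prescribed, then there is no improvement whatsoever (Corollary \ref{c:fails}).

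The positive part rests on Lemma \ref{l:improve}, where Taylor polynomials taken at infinitely many scales are added up. The examples are obtained by iterating a two-dimensional lattice norm. Iteration turns the regularity of this single norm into an isomorphic invariant (Lemma \ref{l:lower}), and the main work is to show that no regularity is lost along the way (Lemma \ref{l:upper}).

Several of the tools are borrowed. Iterated two-dimensional lattices were used by Qiu \cite{qiu} to estimate UMD constants. The telescoping in Lemma \ref{l:lower} is Lindeberg's replacement method. Passing from a martingale inequality to a function by an extremal problem follows \cite{pisier}. Lemma \ref{l:local} is standard, see \cite[Ch.~V]{dgz}, and is proved for completeness. The idea of obtaining a separating polynomial from smoothness and cotype comes from \cite{fpwz} and \cite{deville}. In that argument the order of smoothness has to reach the cotype, which is not required in Corollary \ref{c:critical}.

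\subsection{Preliminaries}

All spaces are real, and derivatives are taken in the Fr\'echet sense. A \emph{bump} is a nonzero function with bounded support. For cotype and Banach lattices we refer to \cite{lt}. The letters $C$ and $c$ stand for positive constants which may change from line to line.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ vanishing only at $0$. Thus $\omega$ is subadditive and $\omega(t)\ge\omega(1)t$ for $t\le1$. A function $f$ is \emph{$C^{k,\omega}$-smooth} on a set if it is $C^k$-smooth there and
\[
\|D^kf(x)-D^kf(y)\|\le C\omega(\|x-y\|).
\]
For a norm this is required on $\{\frac12<\|x\|<2\}$. A bounded uniformly continuous mapping on a ball always admits a modulus.

We write $\Pol_k$ for the space of continuous polynomials $P$ on $X$ of degree at most $k$ with $P(0)=0$. We put $|P|=\max_j\sup_{B_X}|P_j|$, where $P_j$ are the homogeneous parts of $P$. By the polarization formula, closed balls of $\Pol_k$ are compact in the topology of pointwise convergence, and
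\begin{equation}\label{e:shift}
|P(w+\lambda\,\cdot\,)-P(w)|\le C_k\lambda^k|P|\qquad\text{for }\|w\|\le1,\ \lambda\ge1 .
\end{equation}
A polynomial $P$ is \emph{separating} if $P(0)=0$ and $\inf_{S_X}P>0$.

All probability spaces are finite. For an $X$-valued random variable $\xi$ let
\[
m_j(\xi)=\sup\{\E P(\xi):\ P\text{ is a $j$-homogeneous polynomial},\ |P|\le1\}.
\]
This is the symmetric projective tensor norm of $\E\,\xi^{\otimes j}$. In particular $m_1(\xi)=\|\E\xi\|$, and
\begin{equation}\label{e:dual}
\max\{\E P(\xi):\ P\in\Pol_k,\ |P|\le1\}=\sum_{j=1}^km_j(\xi).
\end{equation}
The conditional version $m_j(\xi\,|\,\F)$ is defined by applying $m_j$ on each atom of $\F$.

We will use the following known results.

\begin{theorem}\label{t:known}
\ \begin{enumerate}
\item[(a)] {\rm(Stegall \cite{stegall})} Let $X$ be reflexive, and let $\varphi\colon X\to[0,\infty]$ be lower semicontinuous with $\{\varphi<\infty\}$ nonempty and bounded. Then there is $x^*\in X^*$ such that $\varphi-x^*$ attains a strong minimum, i.e. all its minimizing sequences converge to one point.
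\item[(b)] {\rm(\cite{fwz}, see \cite[Section V.3]{dgz})} If $X$ does not contain $c_0$ and has a bump with a locally uniformly continuous derivative, then $X$ is superreflexive.
\item[(c)] {\rm(Minimax theorem, \cite{fan})} Let $K$ be a compact convex set and $L$ a convex set. If $f\colon K\times L\to\R$ is affine in each variable and continuous in the first one, then $\min_K\sup_Lf=\sup_L\min_Kf$.
\item[(d)] {\rm(\cite{burkholder})} For $1<\rho<\infty$, the $L_\rho$-norms of a real martingale and of its square function are equivalent, with constants depending only on $\rho$. For $1\le\rho<\infty$, a filtration $(\F_l)$ and arbitrary $z_l\ge0$ we have $\|\sum_l\E(z_l|\F_l)\|_\rho\le C_\rho\|\sum_lz_l\|_\rho$.
\end{enumerate}
\end{theorem}

\section{Results}

\subsection{Preparations}
\ \\
The first lemma makes local smoothness uniform.

\begin{lemma}\label{l:local}
Let $X$ be reflexive and let $b$ be a $C^k$-smooth bump on $X$. There is $x_0\in X$ with the following property. If $b$ is $C^{k,\eta}$-smooth near $x_0$ for some modulus $\eta$, then there is a $C^{k,\eta}$-smooth function $\beta\colon X\to[0,1]$, with bounded derivatives of orders up to $k$, such that $\beta=1$ near $0$ and $\beta(x)=0$ for $\|x\|\ge1$.
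\end{lemma}

\begin{proof}
Apply Theorem \ref{t:known}(a) to $\varphi=b^{-2}$, and let $x_0$ be the point of strong minimum. Put $f(h)=\varphi(x_0+h)-\varphi(x_0)-x^*(h)$. Choose $\delta>0$ so that $f$ is $C^{k,\eta}$-smooth with bounded derivatives on $2\delta B_X$. The number $\vep=\inf\{\min(f(h),1):\|h\|\ge\delta\}$ is positive. Take a $C^\infty$-smooth $\tau\colon\R\to[0,1]$ with $\tau=1$ on $(-\infty,\vep/4]$ and $\tau=0$ on $[\vep/2,\infty)$, and set $\tau(\infty)=0$. Then $\beta(x)=\tau(f(\delta x))$ is as required.
\end{proof}

\begin{definition}
Let $k\in\N$ and $\rho\colon[0,\infty)\to[0,\infty)$. We call $X$ \emph{upper $(k,\rho)$-smooth} if there are $M>0$ and a function $u\colon X\to[0,1]$, with $u(0)=0$ and $u(x)=1$ for $\|x\|\ge1$, such that for each $x\in X$ some $P_x\in\Pol_k$ with $|P_x|\le M$ satisfies
\[
u(x+h)\le u(x)+P_x(h)+M\rho(\|h\|)\qquad\text{for all }h\in X.
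\]
\end{definition}

If $\beta$ is as in Lemma \ref{l:local}, then Taylor's formula for $u=1-\beta$ shows that $X$ is upper $(k,t^k\eta(t))$-smooth.

\begin{lemma}\label{l:improve}
Suppose that $X$ is upper $(k,\rho)$-smooth, where $\rho(t)=o(t^k)$ as $t\to0$. Then $X$ is upper $(k,t^p)$-smooth for some $p>k$.
\end{lemma}

\begin{proof}
Let $u$, $M$ and $P_x$ be as in the definition. Fix $s\in(0,\frac14)$ so small that, with $\kappa=s^k/2$,
\begin{equation}\label{e:one}
u(y+h)\le u(y)+P_y(h)+\kappa/2\qquad\text{for }y\in X,\ \|h\|\le2s .
\end{equation}
Define $p$ by $s^p=\kappa$. Then $s^{p-k}=\frac12$ and $k<p<k+1$.

A \emph{chain for $x$} is a sequence $a=(a_i)_{i\ge0}$ in $X$ with $a_0=0$ and $\|x-a_i\|\le s^i$ for $i\ge1$. Given such a chain, put $y_i=s^{-i}(a_{i+1}-a_i)$ and
\[
\Psi_i(a,z)=\kappa^i\Big(u(y_i)+P_{y_i}\big(s^{-i}(z-a_{i+1})\big)\Big),\qquad \Psi(a,z)=\sum_{i\ge0}\Psi_i(a,z).
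\]
By \eqref{e:shift}, the polynomial $\Psi_i(a,x+\cdot\,)-\Psi_i(a,x)$ has norm at most $C\kappa^is^{-ik}=C2^{-i}$. Also $|\Psi_i(a,x)|\le C\kappa^i$. So the series converges, and
\begin{equation}\label{e:Q}
\Psi(a,x+h)=\Psi(a,x)+Q_{a,x}(h),\qquad Q_{a,x}\in\Pol_k,\quad|Q_{a,x}|\le C .
\end{equation}

Let $z=x+h$ and $u_i=u(s^{-i}(z-a_i))$. We claim that
\begin{equation}\label{e:low}
\Psi_i(a,z)\ge\kappa^i(u_i-\kappa/2)-e_i,\qquad\text{where }e_i\ge0,\quad\sum_ie_i\le C\|h\|^p .
\end{equation}
If $\|h\|\le s^{i+1}$, then $\|s^{-i}(z-a_{i+1})\|\le2s$, and \eqref{e:one} gives the inequality with $e_i=0$. Otherwise $R=\|h\|/s^{i+1}>1$ and $\|s^{-i}(z-a_{i+1})\|\le R$. Then $\Psi_i(a,z)\ge-kM\kappa^iR^k$, and we may take
\[
e_i=(kM+1)\kappa^iR^k=(kM+1)s^{-k}2^{-i}\|h\|^k .
\]
The least index $i$ of the second kind satisfies $2^{-i}=s^{i(p-k)}\le(\|h\|/s)^{p-k}$. Summing the geometric series proves \eqref{e:low}.

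Let $U(x)$ be the infimum of $\Psi(a,x)$ over all chains for $x$. The chain $(0,x,x,\dots)$ and \eqref{e:low} with $h=0$ show that
\begin{equation}\label{e:U}
u(x)-\tfrac12\le U(x)\le u(x).
\end{equation}
Next we check that for every chain $a$ for $x$, and for $z=x+h$,
\begin{equation}\label{e:key}
U(z)\le\Psi(a,z)+C\|h\|^p .
\end{equation}
This is clear if $a$ is also a chain for $z$. If it is not, let $l\ge1$ be the first index with $\|z-a_l\|>s^l$. Then $u_l=1$, and $a'=(a_0,\dots,a_{l-1},z,z,\dots)$ is a chain for $z$. We have $\Psi_i(a',z)=\Psi_i(a,z)$ for $i\le l-2$, further $\Psi_{l-1}(a',z)=\kappa^{l-1}u_{l-1}$, and $\Psi_i(a',z)=0$ for $i\ge l$. Hence by \eqref{e:low}
\[
\Psi(a,z)-\Psi(a',z)\ge\kappa^lu_l-\frac\kappa2\sum_{i\ge l-1}\kappa^i-C\|h\|^p\ge-C\|h\|^p,
\]
which gives \eqref{e:key}.

Now take chains with $\Psi(a,x)\to U(x)$, and let $Q_x$ be a pointwise cluster point of the corresponding polynomials $Q_{a,x}$. By \eqref{e:Q} and \eqref{e:key},
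\[
U(x+h)\le U(x)+Q_x(h)+C\|h\|^p,\qquad|Q_x|\le C .
\]
Let $\tau$ be a nondecreasing $C^\infty$-smooth function with $\tau=0$ on $(-\infty,0]$ and $\tau=1$ on $[\frac12,\infty)$, and put $v=\tau\circ U$. By \eqref{e:U}, $v(0)=0$ and $v(x)=1$ for $\|x\|\ge1$. Moreover,
\[
v(x+h)\le\tau\big(U(x)+Q_x(h)\big)+C\|h\|^p .
\]
Expand $\tau$ at $U(x)$ to order $k$ and discard the terms of degree greater than $k$ in $h$. For $\|h\|\le1$ the error is at most $C\|h\|^{k+1}\le C\|h\|^p$, so we obtain the required estimate for $v$. For $\|h\|\ge1$ the estimate holds after enlarging $C$, because $v$ is bounded and $p>k$.
\end{proof}

We turn to the examples. For the rest of this subsection we fix an integer $k\ge2$, a modulus $\omega$, and exponents
\[
k<r<p<q<\infty,\qquad r\le k+1,\qquad\alpha=r-k\in(0,1].
\]
Constants may depend on these data, but never on the dimension.

Let $g$ be a $C^{k,\omega}$-smooth function on $\R$, supported in $[0,1]$, such that
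\begin{equation}\label{e:g}
g(t)=\int_0^t(t-\theta)^{k-1}\omega(\theta)\,d\theta\qquad\text{for }0\le t\le\tfrac12 .
\end{equation}
It is obtained by multiplying the integral by a smooth cut-off function. Put
\[
\psi_0(t)=\log(1+e^t),\qquad\psi=\psi_0+\vep g,\qquad w=\psi'(1-\psi').
\]
Note that $\psi_0''=\psi_0'(1-\psi_0')$, and that each higher derivative of $\psi_0$ equals $\psi_0''$ times a polynomial in $\psi_0'$. So we can fix $\vep>0$ so small that $0<\psi'<1$ and
\begin{equation}\label{e:psi}
\frac rp\le\frac{\psi''}w\le\frac qp,\qquad|\psi^{(j)}|\le Cw\quad(2\le j\le k),\qquad|\psi_0^{(k)}|+|\psi_0^{(k+1)}|\le Cw .
\end{equation}

For $a,b>0$ let $G(a,b)=a\exp\psi(\log(b/a))$. This function is positively homogeneous and increasing in both variables. It equals $a+b$ unless $1\le b/a\le e$, and we extend it by $a+b$ to the boundary of the quadrant. Define $F_n$ on $\R^{2^n}$ by
\[
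F_0(x)=|x|^p,\qquad F_{n+1}(x^0,x^1)=G\big(F_n(x^0),F_n(x^1)\big)\quad\text{for }x^0,x^1\in\R^{2^n}.
\]
By induction $F_n$ is $C^k$-smooth on $\R^{2^n}$. Indeed, away from the origin this follows from the chain rule, and at the origin from homogeneity of degree $p>k$. Since $F_{n+1}(x,0)=F_n(x)$, the formula $\|x\|=F_n(x)^{1/p}$ defines a function on $c_{00}=\bigcup_n\R^{2^n}$. Powers, products and quotients of vectors are taken coordinatewise.

\begin{lemma}\label{l:lattice}
The function $y\mapsto\|y^{1/r}\|^r$ is convex on the positive cone of $c_{00}$, and $y\mapsto\|y^{1/q}\|^q$ is concave there. Consequently $\|\cdot\|$ is a norm, and the completion $Z$ of $(c_{00},\|\cdot\|)$ is a superreflexive space of cotype $q$ with a $1$-unconditional basis.
\end{lemma}

\begin{proof}
For $\rho>0$ let $H_\rho(a,b)=G(a^{1/\rho},b^{1/\rho})^\rho$. This function is positively homogeneous and increasing, and
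\[
\frac{d^2}{db^2}H_\rho(1,b)=\frac{H_\rho(1,b)}{b^2}\Big(\frac{\psi''}\rho-w\Big)\Big(\frac{\log b}\rho\Big).
\]
By \eqref{e:psi}, $H_{r/p}$ is convex and $H_{q/p}$ is concave. The first assertion follows by induction from
\[
\|(x^0,x^1)\|^t=H_{t/p}(\|x^0\|^t,\|x^1\|^t),\qquad t=r,q.
\]
Thus $\|\cdot\|$ is a supremum of weighted $\ell_r$-seminorms, hence a lattice norm, and it is $r$-convex and $q$-concave with constants $1$. Since $2<r<q<\infty$, the remaining assertions follow from \cite[Section 1.f]{lt}.
\end{proof}

From now on $\Lambda(x)=p\log\|x\|$ for $x\in Z\setminus\{0\}$.

\begin{lemma}\label{l:upper}
The norm of $Z$ is $C^k$-smooth, and its $k$-th derivative has modulus $\omega(t^\alpha)$.
\end{lemma}

\begin{proof}
Fix $n$, and index the coordinates of $\R^{2^n}$ by words $\sigma\in\{0,1\}^n$, the first letter corresponding to the splitting $x=(x^0,x^1)$. Let $x\in\R^{2^n}$ have no zero coordinate. For a word $\gamma$ of length $l\le n$, let $x^\gamma$ be the block of coordinates beginning with $\gamma$, and let $\Lambda_\gamma=\log F_{n-l}(x^\gamma)$. Then $\Lambda_\emptyset=\Lambda$, $\Lambda_\sigma=p\log|x_\sigma|$, and for $l<n$
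\begin{equation}\label{e:rec}
\Lambda_\gamma=\Lambda_{\gamma0}+\psi(\Delta_\gamma),\qquad\text{where }\Delta_\gamma=\Lambda_{\gamma1}-\Lambda_{\gamma0}.
\end{equation}

Let $\mu=\mu_x$ be the law of the random word $\sigma$ in which a prefix $\gamma$ is followed by the letter $1$ with probability $\psi'(\Delta_\gamma)$. Expectations and $L_\rho$-norms refer to $\mu$, and $\F_l$ is generated by the first $l$ letters. A subscript $l$ means evaluation at the prefix of $\sigma$ of length $l$. We put $w_l=w(\Delta_l)$ and $\zeta_l=\sigma_{l+1}-\psi'(\Delta_l)$.

By \eqref{e:rec} and the chain rule, $\mu(\sigma)=\partial\Lambda/\partial\Lambda_\sigma$. Hence the gradient of the convex homogeneous function $y\mapsto\|y^{1/r}\|^r$ at $y=|x|^r$ has coordinates $\|x\|^r\mu(\sigma)/|x_\sigma|^r$. The function dominates its linearization, that is,
\begin{equation}\label{e:Lr}
\|h/x\|_{L_r}\le\|h\|/\|x\|\qquad\text{for }h\in\R^{2^n}.
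\end{equation}

\emph{Step 1. Bounds for the derivatives.}
Fix directions $h_0,\dots,h_k\in\R^{2^n}$. Put $r_0=r/\alpha$ and $r_1=\dots=r_k=r$, so that $\sum_{i=0}^k1/r_i=1$. For nonempty $I\subset\{0,\dots,k\}$ write
\[
\frac1{r_I}=\sum_{i\in I}\frac1{r_i},\qquad b_I=\prod_{i\in I}\|h_i/x\|_{L_{r_i}},
\]
and let $\partial_I$ be the mixed derivative in the directions $h_i$, $i\in I$. If $|I|\le k$, then $r_I>1$, and we put $A^I_\gamma=\partial_I\Lambda_\gamma$ and $d^I_\gamma=\partial_I\Delta_\gamma$. Differentiating \eqref{e:rec} gives
\begin{gather*}
A^I_\gamma=\big(1-\psi'(\Delta_\gamma)\big)A^I_{\gamma0}+\psi'(\Delta_\gamma)A^I_{\gamma1}+R^I_\gamma,\\
R^I_\gamma=\sum_{\pi}\psi^{(|\pi|)}(\Delta_\gamma)\prod_{J\in\pi}d^J_\gamma ,
\end{gather*}
where $\pi$ runs over the partitions of $I$ into at least two blocks. Therefore
\[
M^I_l=A^I_l+\sum_{i<l}R^I_i
\]
is a martingale, and its increments are $M^I_{l+1}-M^I_l=d^I_l\zeta_l$. We claim that
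\begin{align}
\|M^I_n\|_{L_{r_I}}&\le Cb_I&&\text{if }|I|\le k,\label{e:a}\\
\Big\|\sum_{l<n}w_l\prod_{J\in\pi}|d^J_l|\Big\|_{L_{r_I}}&\le Cb_I&&\text{if $\pi$ is a partition of $I$, }|\pi|\ge2.\label{e:b}
\end{align}
In \eqref{e:b} the full set $I=\{0,\dots,k\}$ is allowed.

We use induction on $|I|$. Let $\pi$ have $j\ge2$ blocks. Since
\[
\E(|\zeta_l|^j\,|\,\F_l)=w_l\big(\psi'(\Delta_l)^{j-1}+(1-\psi'(\Delta_l))^{j-1}\big)\ge2^{1-j}w_l,
\]
the second part of Theorem \ref{t:known}(d) bounds the left side of \eqref{e:b} by
\[
C\Big\|\sum_{l<n}\prod_{J\in\pi}|d^J_l\zeta_l|\Big\|_{L_{r_I}}\le C\Big\|\prod_{J\in\pi}\Big(\sum_{l<n}|d^J_l\zeta_l|^2\Big)^{1/2}\Big\|_{L_{r_I}} .
\]
The last inequality uses $j\ge2$. By H\"older's inequality, the square function inequality, and \eqref{e:a} for the blocks $J$, this is at most $Cb_I$. So \eqref{e:b} holds for $I$. Next,
\begin{equation}\label{e:leaf}
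A^I_n=(-1)^{|I|-1}(|I|-1)!\,p\prod_{i\in I}\frac{h_i}x .
\end{equation}
Thus \eqref{e:a} for $I$ follows from H\"older's inequality, \eqref{e:psi} and \eqref{e:b}. The claim is proved.

Since $\partial_I\Lambda=M^I_0=\E M^I_n$, we get from \eqref{e:a}, \eqref{e:Lr} and continuity that
\begin{equation}\label{e:bounded}
\|D^j\Lambda(x)\|\le C\|x\|^{-j}\qquad\text{for }1\le j\le k,\ x\in\R^{2^n}\setminus\{0\}.
\end{equation}

\emph{Step 2. One more derivative.}
Let $I=\{1,\dots,k\}$. For a function $\chi$ on $\R$ and a partition $\pi$ of $I$ with $|\pi|\ge2$, put
\[
Y_\pi[\chi]=\sum_{l<n}\chi(\Delta_l)\prod_{J\in\pi}d^J_l,\qquad T_\pi[\chi]=\E\,Y_\pi[\chi].
\]
These quantities are functions of $x$ and are linear in $\chi$, and
\begin{equation}\label{e:formula}
\partial_I\Lambda=\E A^I_n+\sum_\pi T_\pi\big[\psi^{(|\pi|)}\big].
\end{equation}
Write $\partial_0$ and $b_0$ for $\partial_{\{0\}}$ and $b_{\{0\}}$. We claim that
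\begin{align}
|T_\pi[\chi]|&\le CLb_I&&\text{if }|\chi|\le Lw,\label{e:T0}\\
|\partial_0T_\pi[\chi]|&\le CLb_0b_I&&\text{if $\chi\in C^1$ and }|\chi|+|\chi'|\le Lw,\label{e:T1}\\
|\partial_0\E A^I_n|&\le Cb_0b_I.\label{e:T2}
\end{align}
The first estimate is immediate from \eqref{e:b}. For the others, differentiate the transition probabilities to get
\[
\partial_0\mu=K\mu,\qquad K=\sum_{l<n}\frac{\psi''(\Delta_l)}{w_l}\,d^{\{0\}}_l\zeta_l .
\]
So $K$ is a transform of the martingale $M^{\{0\}}$ by a bounded predictable sequence, and $\|K\|_{L_{r_0}}\le Cb_0$ by Theorem \ref{t:known}(d). For $Y=Y_\pi[\chi]$ we have
\[
\partial_0\E Y=\E(KY)+\E\,\partial_0Y .
\]
The first term is at most $CLb_0b_I$ in absolute value by \eqref{e:b}, because $1/r_0+1/r_I=1$. The derivative $\partial_0Y$ exists, since every block of $\pi$ has at most $k-1$ elements. When it falls on $\chi(\Delta_l)$, it produces $\chi'$ and the new block $\{0\}$. When it falls on $d^J_l$, it replaces $J$ by $J\cup\{0\}$. In both cases we obtain a sum controlled by \eqref{e:b} for a partition of $\{0,\dots,k\}$. This proves \eqref{e:T1}. The same computation with $Y=A^I_n$, using \eqref{e:leaf}, gives \eqref{e:T2}.

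\emph{Step 3. The modulus.}
Suppose first that $x,y$ lie in the same open orthant of $\R^{2^n}$, say the positive one. Assume that $\|x\|\ge\frac14$ and $0<\delta=\|x-y\|\le\frac18$. Join the two points by the path
\[
x_t=\big((1-t)x^\alpha+ty^\alpha\big)^{1/\alpha},\qquad0\le t\le1 .
\]
Each coordinate of $x_t$ lies between those of $x$ and $y$, so $\|x_t\|\ge\frac18$. Moreover,
\[
\Big|\frac{\dot x_t}{x_t}\Big|=\frac{|y^\alpha-x^\alpha|}{\alpha x_t^\alpha}\le\frac1\alpha\Big|\frac{y-x}{x_t}\Big|^\alpha .
\]
Let $h_1,\dots,h_k$ be unit vectors, and at the point $x_t$ take $h_0=\dot x_t$. Then \eqref{e:Lr} gives $b_I\le C$ and $b_0\le C\delta^\alpha$.

Put $\tau=\delta^\alpha$. Integrating \eqref{e:T1} and \eqref{e:T2} along the path, we see that each term of \eqref{e:formula} changes by at most $C\tau$ between $x$ and $y$, except possibly the term with $|\pi|=k$. To treat that term, let $g_\tau$ be a standard mollification of $g^{(k)}$ at scale $\tau$. It is supported in $[-1,2]$, where $w$ is bounded below, and it satisfies
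\[
|g^{(k)}-g_\tau|\le C\omega(\tau),\qquad|g_\tau|+|g_\tau'|\le C\omega(\tau)/\tau .
\]
Write $\psi^{(k)}=(\psi_0^{(k)}+\vep g_\tau)+\vep(g^{(k)}-g_\tau)$. Apply \eqref{e:T1} to the first summand along the path, and \eqref{e:T0} to the second one at $x$ and at $y$. Since $\tau\le C\omega(\tau)$, we conclude that
\begin{equation}\label{e:mod}
\|D^k\Lambda(x)-D^k\Lambda(y)\|\le C\omega(\|x-y\|^\alpha).
\end{equation}
By continuity this remains true when $x,y$ lie in the same closed orthant.

Now let $x,y\in\R^{2^n}$ be arbitrary vectors of norm greater than $\frac38$. If $\|x-y\|>\frac18$, then \eqref{e:mod} follows from \eqref{e:bounded}. Otherwise put $z_\sigma=x_\sigma$ if $x_\sigma y_\sigma>0$, and $z_\sigma=0$ if not. The vector $z$ shares a closed orthant with each of $x$ and $y$, and both $|x-z|$ and $|y-z|$ are at most $|x-y|$ coordinatewise. So \eqref{e:mod} holds again.

The constants do not depend on $n$. Hence the mappings $D^j\Lambda$, $j\le k$, are uniformly continuous on $\{x\in c_{00}:\|x\|>\frac38\}$, and they extend continuously to $\{x\in Z:\|x\|>\frac38\}$. The identity
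\[
D^{j-1}\Lambda(x+h)-D^{j-1}\Lambda(x)=\int_0^1D^j\Lambda(x+th)[h]\,dt
\]
passes to the limit, so the extensions are the derivatives of $\Lambda$. They still satisfy \eqref{e:bounded} and \eqref{e:mod}. It remains to recall that $\|\cdot\|=\exp(\Lambda/p)$.
\end{proof}

The next lemma says that no function on $Z$ which is comparable with the norm can be smoother than $\psi$.

\begin{lemma}\label{l:lower}
Let $\eta$ be a modulus, and suppose that $Z$ carries a function $\beta$ as in the conclusion of Lemma \ref{l:local}. Then $\omega(t)=O(\eta(t))$ as $t\to0$.
\end{lemma}

\begin{proof}
For $x\ne0$ put
\[
\Phi(x)=-p\log\int_0^\infty\beta(tx)\,dt .
\]
The integral lies between $c/\|x\|$ and $1/\|x\|$. Hence $\Phi-\Lambda$ is bounded, and clearly $\Phi(\lambda x)=\Phi(x)+p\log\lambda$ for $\lambda>0$. On $\{\frac12<\|x\|<2\}$ the integration can be restricted to $[0,2]$, so $\Phi$ is $C^{k,\eta}$-smooth there, with bounded derivatives.

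For $\theta\in[-1,1]^n$ define $x(\theta)\in\R^{2^n}$ by $x(\theta)_\sigma=\exp(\frac1p\sum_i\sigma_i\theta_i)$. The second half of this vector is $e^{\theta_1/p}$ times the first half. So \eqref{e:rec} and induction give
\begin{equation}\label{e:sum}
\Lambda(x(\theta))=\sum_{i=1}^n\psi(\theta_i).
\end{equation}
If all variables but $\theta_i$ are fixed, then $x(\theta)=y+e^{\theta_i/p}z$ with disjoint vectors $y,z\ge0$. Rescaling only adds a constant to $\Phi$, so we may assume that $\|y+z\|=1$. Then $\|z\|\le1$ and $\frac12<e^{-1/p}\le\|x(\theta)\|\le e^{1/p}<2$. It follows that $\theta_i\mapsto\Phi(x(\theta))$ is $C^{k,\eta}$-smooth on $[-1,1]$, with a constant independent of $n$, of $i$ and of the other variables.

Fix $0<t\le1/(2k)$. There are finitely supported probability measures $\nu_+,\nu_-$ on $[-1,1]$ such that
\[
\int f\,d(\nu_+-\nu_-)=2^{-k}\sum_{j=0}^{k+1}(-1)^{k+1-j}\binom{k+1}jf\big((j-k)t\big)
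\]
for all $f$. This is a difference of order $k+1$, so it is $O(t^k\eta(t))$ for a $C^{k,\eta}$-smooth $f$. Replacing $\nu_-$ by $\nu_+$ in one variable at a time, we obtain
\[
\Big|\int\Phi(x(\theta))\,d(\nu_+^{\otimes n}-\nu_-^{\otimes n})\Big|\le Cnt^k\eta(t).
\]
If $\Phi$ is replaced by $\Lambda$, the integral changes by at most a constant, and by \eqref{e:sum} it becomes $n\int\psi\,d(\nu_+-\nu_-)$. Dividing by $n$ and letting $n\to\infty$ yields
\[
\Big|\int\psi\,d(\nu_+-\nu_-)\Big|\le Ct^k\eta(t).
\]
The contribution of $\psi_0$ to the integral is $O(t^{k+1})$. Since $g$ vanishes on $(-\infty,0]$, the contribution of $\vep g$ is $\vep2^{-k}g(t)$. By \eqref{e:g} and the concavity of $\omega$,
\[
g(t)\ge\frac{\omega(t)}t\int_0^t(t-\theta)^{k-1}\theta\,d\theta=\frac{t^k\omega(t)}{k(k+1)} .
\]
Therefore $\omega(t)\le C(\eta(t)+t)\le C\eta(t)$.
\end{proof}

\subsection{Uniform smoothness of order $k$}
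\ \\
We begin with the part of the Enflo--Pisier theorem that holds in every order. For $k=1$ and martingale differences, condition (iii) below is the weak form of Pisier's inequality of martingale type $p$.

\begin{theorem}\label{t:martingale}
Let $X$ be a Banach space and $k\in\N$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is upper $(k,\rho)$-smooth for some $\rho$ with $\rho(t)=o(t^k)$ as $t\to0$.
\item[(ii)] $X$ is upper $(k,t^p)$-smooth for some $p>k$.
\item[(iii)] There are $p>k$ and $C$ such that for every $t>0$ and every $X$-valued sequence $d_1,\dots,d_N$ adapted to a filtration $(\F_i)_{i=0}^N$, the partial sums $S_n=d_1+\dots+d_n$ satisfy
\[
\Prob\Big(\max_{n\le N}\|S_n\|\ge t\Big)\le C\sum_{i=1}^N\E\bigg(\frac{\|d_i\|^p}{t^p}+\sum_{j=1}^k\frac{m_j(d_i\,|\,\F_{i-1})}{t^j}\bigg).
\]
\end{enumerate}
Conditions {\rm(ii)} and {\rm(iii)} hold for the same exponents $p$. All three conditions are satisfied if $X$ does not contain $c_0$ and has a bump with a locally uniformly continuous $k$-th derivative.
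\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is Lemma \ref{l:improve}.

Assume (ii), with the function $u$ and the constant $M$. By homogeneity it suffices to prove (iii) for $t=1$. Let $T$ be the first $n$ with $\|S_n\|\ge1$, and let $T=N$ if there is no such $n$. The probability in question is at most
\[
\E u(S_T)=\sum_{i=1}^N\E\,1_{\{T\ge i\}}\big(u(S_{i-1}+d_i)-u(S_{i-1})\big).
\]
The event $\{T\ge i\}$ and the polynomial $P_{S_{i-1}}$ are determined by $\F_{i-1}$. By \eqref{e:dual}, the $i$-th summand is at most $M\,\E\big(\|d_i\|^p+\sum_jm_j(d_i|\F_{i-1})\big)$.

Assume (iii), and denote its right side for $t=1$ by $c(d)$. Put
\[
u(x)=\sup\Big\{\Prob\Big(\max_{0\le n\le N}\|x+S_n\|\ge1\Big)-c(d)\Big\},
\]
where the supremum is over all finite adapted sequences with trivial $\F_0$, and $S_0=0$. Then $0\le u\le1$, $u(0)=0$, and $u(x)=1$ for $\|x\|\ge1$. Given a random vector $\xi$, take it as the first step and continue from each of its values by an almost optimal sequence. This shows that
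\[
u(x)\ge\E u(x+\xi)-C\E\|\xi\|^p-C\sum_{j=1}^km_j(\xi).
\]
By \eqref{e:dual}, the right side equals
\[
\min_{|P|\le C}\E\big(u(x+\xi)-C\|\xi\|^p-P(\xi)\big).
\]
Apply Theorem \ref{t:known}(c) to the ball of radius $C$ in $\Pol_k$ and the set of finitely supported probability measures on $X$. We obtain $P_x$ with $|P_x|\le C$ such that $u(x+h)-C\|h\|^p-P_x(h)\le u(x)$ for all $h$. This is (ii).

Finally, under the last assumption $X$ is reflexive by Theorem \ref{t:known}(b). So Lemma \ref{l:local} applies and gives (i).
\end{proof}

\begin{corollary}\label{c:critical}
Let $k\ge2$. Suppose that $X$ has a bump with a locally uniformly continuous $k$-th derivative, and that $X$ has cotype $q$ for every $q>k$. Then $X$ has a separating polynomial of degree at most $k$, and hence a $C^\infty$-smooth bump. If $k=2$ or $k=3$, then $X$ is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
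Since $X$ has finite cotype, it does not contain $c_0$. So (iii) of Theorem \ref{t:martingale} holds with some $p>k$. Fix $q\in(k,p)$.

Suppose that no $P\in\Pol_k$ is separating, and let $\delta>0$. By Theorem \ref{t:known}(c) and \eqref{e:dual} there is a random unit vector $\xi$ with $\sum_{j\le k}m_j(\xi)\le\delta$. Multiplying $\xi$ by an independent random sign keeps the even moments and annihilates the odd ones, so we may assume that $\xi$ is symmetric.

Let $d_1,\dots,d_N$ be independent copies of $\xi$. By symmetry, cotype $q$, and the inequalities of Kahane and Paley--Zygmund, there is $c>0$ depending only on $X$ and $q$ such that $\Prob(\|S_N\|\ge cN^{1/q})\ge c$. Apply (iii) with $t=cN^{1/q}$, where $N$ is so large that $t\ge1$. We get
\[
c\le Cc^{-p}N^{1-p/q}+CN\delta .
\]
Letting first $\delta\to0$ and then $N\to\infty$ gives a contradiction.

Now let $P\in\Pol_k$ satisfy $P\ge1$ on $S_X$. Take a $C^\infty$-smooth $\tau$ with $\tau(0)=1$ and $\tau=0$ on $[\frac12,\infty)$. The function equal to $\tau\circ P$ on $B_X$ and to $0$ elsewhere is a $C^\infty$-smooth bump. If $k\le3$, then the even part of $P$ is a quadratic form which is at least $1$ on $S_X$, and its square root is an equivalent Hilbertian norm.
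\end{proof}

We now show that two-sided estimates do not improve.

\begin{theorem}\label{t:main}
Let $k\ge2$, $q>k$, and let $\omega$ be a modulus. There are $\alpha\in(0,1]$, with $\alpha=1$ if $q>k+1$, and a superreflexive space $Z$ of cotype $q$ with a $1$-unconditional basis, such that:
\begin{enumerate}
\item[(1)] the norm of $Z$ is $C^k$-smooth and its $k$-th derivative has modulus $\omega(t^\alpha)$;
\item[(2)] every $C^k$-smooth bump $b$ on $Z$ has a point $x_0$ such that, if $b$ is $C^{k,\eta}$-smooth near $x_0$ for some modulus $\eta$, then $\omega(t)=O(\eta(t))$ as $t\to0$.
\end{enumerate}
In particular, for $q>k+1$ the space $Z$ has an equivalent $C^{k,\eta}$-smooth norm, or a $C^{k,\eta}$-smooth bump, if and only if $\omega(t)=O(\eta(t))$ as $t\to0$.
\end{theorem}

\begin{proof}
If $q>k+1$, put $r=k+1$. Otherwise take any $r\in(k,q)$. Choose $p\in(r,q)$, put $\alpha=r-k$, and let $Z$ be the space of Lemma \ref{l:lattice}. Assertion (1) is Lemma \ref{l:upper}. Since $Z$ is reflexive, (2) follows from Lemmas \ref{l:local} and \ref{l:lower}. For the last statement, note that a $C^{k,\eta}$-smooth norm, composed with a suitable $C^\infty$-smooth function, gives a $C^{k,\eta}$-smooth bump.
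\end{proof}

\begin{corollary}\label{c:fails}
Let $k\ge2$ and $q>k$. There is a separable superreflexive space of cotype $q$ whose norm has a uniformly continuous $k$-th derivative on the unit sphere, and which has no bump and no equivalent norm with a locally H\"older $k$-th derivative. More generally, for any modulus $\eta$ given in advance, the space can be chosen to have no locally $C^{k,\eta}$-smooth bump.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main} with $\omega(t)=1/\log(1/t)$ near $0$ for the first assertion, and with $\omega=\sqrt\eta$ for the second.
\end{proof}

\begin{remark}
Let $Z$ be the space from the first part of Corollary \ref{c:fails}. By \cite{ht}, every equivalent norm on $Z$ can be approximated by $C^k$-smooth norms, yet none of them has a locally H\"older $k$-th derivative. By Theorem \ref{t:martingale}, $Z$ is nevertheless upper $(k,t^p)$-smooth for some $p>k$. So for $k\ge2$, in contrast with $k=1$, the inequality (iii) does not yield a bump whose $k$-th derivative is H\"older. We do not know a geometric characterization of the spaces having a bump with a uniformly continuous $k$-th derivative; Theorem \ref{t:martingale} characterizes only the one-sided property.
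\end{remark}

\end{document}
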